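\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fk}{\mathfrak{k}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions of nonlinear Schr\"odinger equations with anisotropic long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -- We study the subcritical equation $-\Delta u+a(x)u=u^p$ in $H^1(\R^N)$, $N\ge2$, where $a$ is bounded, $\inf a>0$ and, up to lower order terms,
$$a(x)=a_\infty+b(x/|x|)\,|x|^{-m}\qquad\text{as }|x|\to\infty,$$
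with $m>0$ and $b$ real analytic. We prove that there are infinitely many positive solutions as soon as $b$ is positive in one direction (in one direction of every open half plane, if $N=2$ and $m<1$). No symmetry or smallness is required, $m$ is arbitrary, and $b$ may change sign. It follows that every potential which is analytic at infinity admits a positive solution.}

\section{Introduction and statement of the main results}

The subject of this paper is the existence and the multiplicity of solutions to
\begin{equation}\label{P}
-\Delta u+a(x)u=u^p\quad\text{in }\R^N,\qquad u>0,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. These solutions are the profiles of the positive standing waves of the focusing Schr\"odinger equation. They are the nonzero critical points of
$$E(u)=\frac12\int_{\R^N}(|\nabla u|^2+a(x)u^2)\,dx-\frac1{p+1}\int_{\R^N}u_+^{p+1}dx .$$
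Bumps can escape to infinity, so the Palais--Smale condition fails, and there may be no solution at all, as happens when $a$ increases in some direction \cite{CM}. We always assume
\begin{equation}\label{H1}
a\in L^\infty(\R^N),\qquad \inf a>0,\qquad \lim_{|x|\to\infty}a(x)=a_\infty .
\end{equation}

Two questions have guided the work on nonsymmetric potentials; both are formulated in \cite{DWY}. The first is whether \eqref{H1} alone yields a solution. Minimization gives one when $a$ tends to $a_\infty$ from below \cite{Li}. In the opposite case there is in general no ground state. Bahri and Lions \cite{BL} (see also \cite{BLi}) found a solution of higher energy when $a-a_\infty$ decays fast enough, at an exponential rate.

The second question is whether a slow approach from above yields infinitely many solutions. Wei and Yan \cite{WY} proved this for radial potentials $a=a_\infty+b|x|^{-m}+O(|x|^{-m-\theta})$, with a constant $b>0$ and $m>1$, and conjectured that symmetry is not needed. Cerami, Passaseo and Solimini \cite{CPS} (see also \cite{AW}) treated general slowly decaying potentials close to a constant. Smallness was removed in the plane in \cite{DS,DWY}, for certain polynomial rates. Molle and Passaseo announced in \cite{MP1} that slow decay suffices in every dimension; in \cite{MP2} the theorem is given under the further assumption that the oscillation of $a$ on large spheres is exponentially small. Very recently Zhang \cite{Z} proved the conjecture of Wei and Yan for $m+\theta\ge1$, in every dimension.

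Thus, to our knowledge, a large nonsymmetric potential that exceeds $a_\infty$ by much more than $1/|x|$ has been treated only when it differs from a radial one by $O(1/|x|)$. There is a reason for this threshold. A chain of bumps of size $R$ has about $R/\log R$ members, so a term of order $|x|^{-m}$ changes its energy by about $R^{1-m}/\log R$. When $m<1$ this is much larger than the energy of one bump, and estimates of a min-max level no longer show that some bump fails to escape.

We consider potentials whose leading term is itself anisotropic. We assume that $a$ is $C^2$ outside a ball and that, for some $m>0$,
\begin{equation}\label{H2}
\begin{gathered}
D^j\big(a-a_\infty-U\big)(x)=o(|x|^{-m-j})\quad\text{as }|x|\to\infty,\quad j=0,1,2,\\
U(x)=b(x/|x|)\,|x|^{-m},\qquad b\text{ real analytic on }S^{N-1}.
\end{gathered}
\end{equation}

\begin{teo}\label{T1}
Let $a$ satisfy \eqref{H1} and \eqref{H2} with $\max b>0$. If $N=2$ and $m<1$, assume also that every open half circle contains a point where $b>0$. Then \eqref{P} has infinitely many solutions.
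\end{teo}

The additional condition in the plane holds whenever $b\ge0$ and $b\not\equiv0$. The theorem does not require $a$ to tend to $a_\infty$ from above. For $N\ge3$ a thin cone of directions is enough, and the tail $x_1|x|^{-1-m}$, for example, is allowed.

We say that $a$ is \emph{analytic at infinity} if, outside a ball,
$$a(x)=\mathsf a\big(x/|x|,\,|x|^{-m_1},\dots,|x|^{-m_n}\big),$$
where $m_i>0$ and $\mathsf a$ is real analytic near $S^{N-1}\times\{0\}$. For this class we answer the first question.

\begin{teo}\label{T2}
Let $a$ satisfy \eqref{H1}. If $a$ is analytic at infinity, or if \eqref{H2} holds with $b\not\equiv0$, then \eqref{P} has a solution.
\end{teo}

For $m\ge1$, Theorem \ref{T1} follows from a short variant of the min-max argument of \cite{Z}. The main part of the paper concerns $m<1$. In this range we regard a chain of bumps as a heavy string in the force field $-\nabla U$. We look for a finite net of such strings which is in nondegenerate equilibrium and avoids the origin. Strings and balanced networks of bumps were used for the autonomous equation in \cite{Ma,MPW,AMPW}. There, finite networks need compressed members, which are made of bumps of alternating sign. Positive bumps can only pull. Our main observation is that, when $m<1$, the equation of a heavy string is a recurrent dynamical system. Hence a compressed member can be replaced by a long string which leaves one of its ends and comes back to the other from behind. Recurrence is used in a similar way in control theory, to reverse a drift \cite{Lo}.

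To describe the solutions, let $w$ be the positive radial solution in $H^1(\R^N)$ of $-\Delta w+a_\infty w=w^p$, and let $E_0$ be its energy.

\begin{prop}\label{P1}
Under the assumptions of Theorem \ref{T1}, let $m<1$. There are a finite graph $\Gamma$ embedded in $\R^N\setminus\{0\}$ and a constant $c>0$ with the following property. For every large $R$ there are a rotation $O_R$ preserving $b$, points $X_1,\dots,X_{k_R}$ and a solution $u_R$ of \eqref{P} such that, as $R\to\infty$,
$$\Big|u_R-\sum_iw(\cdot-X_i)\Big|_\infty\to0,\qquad k_R\sim\frac{cR}{\log R},\qquad E(u_R)\sim k_RE_0,$$
and the Hausdorff distance between $\{X_i/R\}$ and $O_R\Gamma$ tends to $0$.
\end{prop}

Section 2 contains notation and preliminary facts, and Section 3 treats the case $m\ge1$. Nets are introduced in Section 4, where they are also constructed in the radial and planar cases. Section 5 constructs them for $N\ge3$. In Section 6 we estimate the forces between bumps placed along a net, and Section 7 completes the proofs.

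\section{Variational framework and known facts}

By scaling we assume $a_\infty=1$. We use the following notation.
\begin{itemize}
\item $\|\cdot\|$ is the usual norm of $H^1(\R^N)$, and $w_y=w(\cdot-y)$.
\item $E_\infty$ is the functional $E$ with $a\equiv1$.
\item $g=\nabla U$. Since $x\cdot g=-mU$, we have $g\ne0$ wherever $U\ne0$.
\item $G$ is the identity component of the group of rotations preserving $b$, and $\fk$ is its Lie algebra.
\item A \emph{Killing field} is a field $Y(x)=Ax+v$ with $A$ skew-symmetric. We write $YU=Y\cdot g$.
\item $c,C$ are positive constants which may change from line to line.
\end{itemize}

We recall three standard facts.

\smallskip\noindent
(F1) \cite{GNN,K,NT} The function $w$ is the only positive solution of the limit problem, up to translations. It has Morse index one, and $\ker E_\infty''(w)$ is spanned by the $\partial_jw$. If $\mathcal B$ is the fundamental solution of $-\Delta+1$, the radial equation gives $\gamma>0$ such that $w-\gamma\mathcal B$ and its first two derivatives are $O(e^{-(1+c)|x|})$ at infinity.

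\smallskip\noindent
(F2) \cite{Li,BC,BL} If $E$ has a Palais--Smale sequence at level $\bar c$, then it has a critical point $u\ge0$ such that $\bar c-E(u)$ is a nonnegative integer multiple of $E_0$.

\smallskip\noindent
(F3) There are $\rho,c_0>0$, independent of $k$, with the following property. Let $y_1,\dots,y_k$ be far enough, depending on $k$, from each other and from the origin. Put $\bar w_y=\sum w_{y_i}$ and $T_y=\operatorname{span}\{w_{y_i},\partial_jw_{y_i}\}$. Then
$$E(\bar w_y+v)\ge E(\bar w_y)+E'(\bar w_y)v+2c_0\|v\|^2\qquad\text{if }v\perp T_y,\ \|v\|\le\rho .$$
Indeed, $E''(\bar w_y)$ is uniformly positive on $T_y^\perp$ by (F1) and a partition of unity. The Taylor remainder is $O(\|v\|^{\min\{3,p+1\}})$, uniformly in $k$, because $|\bar w_y|_\infty\le C$.

\begin{lemma}\label{LU}
Let $b\not\equiv0$.
\begin{itemize}
\item[i)] If $Y=Ax+v$ is a Killing field, $c\in\R$, and $YU-cU$ is constant on an open set, then $v=0$, $c=0$ and $A\in\fk$.
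\item[ii)] If $N\ge3$ and $b$ is not constant, the vectors $e$, $g(x)$, $D^2U(x)e$ are linearly independent for $(x,e)$ in an open dense set.
\end{itemize}
\end{lemma}

\begin{proof}
i) By analyticity the identity holds in $\R^N\setminus\{0\}$. Separating the degrees of homogeneity we get $v\cdot g=0$ and $Ax\cdot g=cU$. Since $U\to0$ at infinity, $v=0$. Since $U(e^{tA}x)=e^{ct}U(x)$ is bounded in $t$, $c=0$.

ii) Otherwise the three vectors are always dependent. Let $P$ be the projection onto $g^\perp$. Then $PD^2Ue$ is parallel to $Pe$ whenever $Pe\neq0$, and since $P$ has rank at least $2$ we get $PD^2U=\alpha(x)P$. As $D^2Ux=-(m+1)g$, it follows that $\alpha Px=0$. If $Px=0$ on an open set, $b$ is constant. If $\alpha=0$ on an open set, $g/|g|$ is locally constant there, which contradicts i).
\end{proof}

\section{The min-max argument}

This section follows the scheme of \cite{Z}. Bumps on circles are linked with configurations given by a binary tree, an idea which \cite{Z} attributes to Karasev and Volovikov. Levels are then compared modulo $E_0$, as in \cite{DS}. The only new point is that the tree can be placed in an arbitrarily thin cone.

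\begin{prop}\label{Pfast}
Let $m\ge1$ and $\max b>0$. For every small $\e>0$, problem \eqref{P} has a solution $u$ with $E(u)\in E_0\mathbb Z+(0,\e]$.
\end{prop}

\begin{proof}
Let $k=2^n$. Let $\Sigma$ be the product of $[r_0,r_1]$, the closed unit ball of $\R^{N-2}$, and the $k$-th symmetric power of the annulus $S^1\times[0,2]$. It is a compact topological manifold with boundary, of dimension $N-1+2k$. For $\sigma=(r,z,\{(\theta_i,t_i)\})\in\Sigma$ put
$$x_i=r\big(\sqrt{1-|z|^2}\,\theta_i,\,z\big),\qquad u_\sigma=\Big(\sum_it_i^2w_{x_i}^2\Big)^{1/2}.$$
We have $E(\sqrt{u^2+v^2})\le E(u)+E(v)$ for $u,v\geq 0$, with strict inequality if $uv\not\equiv0$, and the same holds for $E_\infty$. One bump has energy at most $E_0-c(t_i-1)^2+C_1/r$. By compactness, two bumps at distance at most $D$ have together energy at most $2E_0-\delta(D)+2C_1/r$, with $\delta(D)>0$.

If $r\ge C_1k/\e$, it follows that $E(u_\sigma)\le kE_0+\e$. If $r\le C_1k/\e$, there are $k/4$ disjoint pairs at distance at most $D=8\pi C_1/\e$. Hence $E(u_\sigma)\le kE_0$ in this case, if we take $r_0=4C_1/\delta(D)$. We fix $k\ge4$ with $C_1k/\e>r_0$. When $t_i\in\{0,2\}$ for some $i$, or $|z|=1$, a fixed amount of energy is lost. So, for $\e$ small,
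\begin{equation}\label{up}
\max_\Sigma E(u_\sigma)\le kE_0+\e,\qquad \max_{\partial\Sigma}E(u_\sigma)\le kE_0+C_1k/r_1 .
\end{equation}

Use $(\theta,r,z)$ as coordinates near a point $x_0\in S^{N-1}$ where $b>0$ and $|z|<1$. Assign a vector $v_\omega\in S^{N-1}$ to each binary word $\omega$ of length less than $n$. Consider the $k$ points whose coordinates differ from those of $x_0$ by
$$\sum_{j=1}^n\alpha^j(-1)^{\omega_j}v_{\omega_1\dots\omega_{j-1}},\qquad\omega\in\{0,1\}^n,$$
with $\alpha>0$ small, and dilate them by a large factor $L$. The resulting unordered configurations $y$ form a closed manifold $M$ of dimension $(N-1)(k-1)$. The points of $y$ have the same $(r,z)$ if and only if all the $v_\omega$ are parallel to the $\theta$ axis. This singles out one point of $M$, and it does so transversally.

On $M$ we have $E(\bar w_y)\ge kE_0+cL^{-m}$ and $\|E'(\bar w_y)\|\le CL^{-m}$. By (F3), for $L$ large,
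\begin{equation}\label{low}
E(\bar w_y+v)\ge kE_0+cL^{-m}+c_0\|v\|^2\qquad\text{if }v\perp T_y,\ \|v\|\le\rho .
\end{equation}
We take $\e<c_0\rho^2$ and, last, $r_1>2L$ with $C_1k/r_1<cL^{-m}$.

Let $\eta_t$ be the normalized negative gradient flow of $E$. The projection of $\eta_t(u_\sigma)-\bar w_y$ onto $T_y$ is a section of a vector bundle over $\Sigma\times M$, whose rank $(N+1)k$ is the dimension of the base. By \eqref{up} and \eqref{low}, it has no zero on the boundary of the set $\{\|\eta_t(u_\sigma)-\bar w_y\|\le\rho\}$, including the part where $\sigma\in\partial\Sigma$. So its degree modulo $2$ in this set does not depend on $t$.

Let $t=0$. If $\|u_\sigma-\bar w_y\|\le\rho$, with $\rho$ small and $L$ large, then after relabelling each $(t_i,x_i)$ is close to $(1,y_i)$. The section is then $(\Psi(t_i,x_i-y_i))_i+o(1)$ as $L\to\infty$, where $\Psi$ is a local diffeomorphism vanishing at $(1,0)$. By the transversality noted above, the degree is $1$.

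Therefore $\max_\Sigma E(\eta_t(u_\sigma))$ decreases to a level in $(kE_0,kE_0+\e]$, at which $E$ has a Palais--Smale sequence. The conclusion follows from (F2).
\end{proof}

\section{Nets of heavy strings}

From now on $0<m<1$. An \emph{edge} of \emph{length} $\ell$ and \emph{mass} $\lambda$ is a solution on $[0,1]$ of
\begin{equation}\label{edge}
x'=\ell\,\frac q{|q|},\qquad q'=\lambda\,g(x),\qquad x\ne0,\quad q\ne0 .
\end{equation}
We call $q$ the \emph{tension}. The edge exerts the force $q(0)$ on its initial point and the force $-q(1)$ on its final point. For the moment the parameters $(\ell,\lambda)$ are arbitrary real numbers. An edge is \emph{plain} if $\lambda=\ell$. A state $(x,q)$ is \emph{glancing} if
$$|q\cdot g(x)|<\vartheta\,|q|\,|g(x)|,\qquad \vartheta=\frac m{4(m+1)} .$$

A \emph{net} is a map $\Gamma=(x,q)$ on a finite connected graph such that \eqref{edge} holds on each edge, $x$ is continuous, and the forces at each vertex have sum zero. For given parameters, nets are the critical points in $W^{1,\infty}\times L^\infty$ of the analytic, $G$-invariant functional
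$$\cA(x,q)=\sum_e\int_0^1\big(q\cdot x'-\ell_e|q|+\lambda_eU(x)\big).$$
Its Hessian $\cA''$ is a symmetric Fredholm operator of index zero, with values in $(W^{1,1})^*\times L^\infty$. The elements of its kernel are the \emph{Jacobi fields} of the net. Those of the form $(Ax,Aq)$, with $A\in\fk$, are called \emph{trivial}.

\begin{df}
A net is \emph{nondegenerate} if all its Jacobi fields are trivial. It is \emph{admissible} if
\begin{itemize}
\item[i)] $\lambda_e\ge\ell_e>0$ for every edge, and the edges which are not plain consist of glancing states;
\item[ii)] $x$ is injective, and the forces at each vertex make angles larger than $\pi/3$.
\end{itemize}
\end{df}

The goal of this section and the next is the following result.

\begin{prop}\label{Pnet}
Under the assumptions of Theorem \ref{T1}, there is an admissible nondegenerate net.
\end{prop}

A \emph{slice} at $\Gamma$ is a small piece of a closed affine subspace through $\Gamma$, complementary to the trivial fields. By invariance, critical points of $\cA$ on a slice are nets. By the implicit function theorem on a slice, a nondegenerate net persists, and stays nondegenerate, under small changes of the parameters. The next lemma produces nondegenerate nets.

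\begin{lemma}\label{Lgen}
Let some of the parameters vary, so that $\cA=\cA_0+\pi\cdot\Theta$ with $\pi\in\R^P$. Let $\Gamma$ be a net. Assume that a Jacobi field $v$ of $\Gamma$ is trivial in each of these cases:
\begin{itemize}
\item[a)] $\Theta'(\Gamma)v=0$;
\item[b)] there is a curve $\Gamma_t=\Gamma+tv+t^2\zeta$ with $\cA'(\Gamma_t)=O(t^3)$ and $\frac{d^2}{dt^2}\Theta(\Gamma_t)|_{t=0}=0$.
\end{itemize}
Then the nearby pairs $(\tilde\Gamma,\tilde\pi)$, where $\tilde\Gamma$ is a net in the slice with parameters $\tilde\pi$, form a manifold $\mathcal E$ in which the nondegenerate nets are dense.
\end{lemma}

\begin{proof}
We restrict $\cA$ to the slice, and let $\mathcal K$ be the kernel of its Hessian. By a), the map $(\zeta,\dot\pi)\mapsto\cA''\zeta+\dot\pi\cdot\Theta'$ is onto. So $\mathcal E$ is a manifold, whose tangent space is the kernel of this map. For a tangent vector $\tau=(\zeta,\dot\pi)$ and $v\in\mathcal K$ put
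$$Q_\tau(v)=\cA'''(\zeta,v,v)+\dot\pi\cdot\Theta''(v,v).$$
If $Q_\tau(v)=0$ for all $\tau$, the Fredholm alternative gives $\zeta_0$ with
$$\cA'''(\cdot,v,v)+2\cA''\zeta_0=0,\qquad\Theta''(v,v)+2\Theta'\zeta_0=0 .$$
This is the situation of b), so $v=0$. Thus the forms $Q_\tau$ have no common zero on the unit sphere of $\mathcal K$. By compactness, the same holds at nearby points of $\mathcal E$.

Every open subset of $\mathcal E$ contains a point near which $\dim\mathcal K$ is constant. There $\mathcal K$ is a smooth bundle. Differentiating $\cA''(v,v)=0$ along a section $v$, we find $Q_\tau(v)=0$ for all $\tau$. Hence $\mathcal K=0$ at such a point.
\end{proof}

A \emph{cluster} is a chain of ten edges with parameters
$$(0,\lambda_1),\ (0,0),\ \dots,\ (0,\lambda_5),\ (0,0),\qquad\lambda_i>0 .$$
It acts as a mass placed at a single point. Below, a dot denotes the derivative along $v$.

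\begin{lemma}\label{Lcl}
Let $\Gamma$ contain a cluster at a point $x$, with all its parameters among $\pi$. Let $q$ be the tension on either side of it, and assume that $q$ and $g=g(x)$ are independent. If $v$ satisfies a) or b), there is $c\in\R$ such that
\begin{equation}\label{conf}
|q|\dot{\ }=c|q|,\qquad |g|\dot{\ }=c|g|,\qquad (q\cdot g)\dot{\ }=2c\,q\cdot g .
\end{equation}
\end{lemma}

\begin{proof}
Consider the quadratic polynomial $Q(\Lambda)=|q+\Lambda g|^2$. Take the components of $\Theta$ that correspond to the lengths of the five edges $(0,0)$. They equal $-\sqrt{Q(\Lambda_i)}$ for five distinct values $\Lambda_i$, and in case b) this remains true along $\Gamma_t$ up to $O(t^3)$.

In case a) we get $\dot Q=0$. In case b) the polynomial $2Q\ddot Q-\dot Q^2$, of degree at most four, has five zeros, so it vanishes. The two complex roots of $Q$ are distinct and are roots of $\dot Q$. Hence $\dot Q=2cQ$, which is \eqref{conf}.
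\end{proof}

\begin{proof}[Proof of Proposition \ref{Pnet} when $b$ is constant]
We may take $b=1$. The unit circle, with plain edges and $|q|=m$, is an admissible net. Use arclength, and write the displacement in a Jacobi field as $\alpha e_r+\beta e_\theta+\xi^\perp$, with $\xi^\perp$ normal to the plane of the circle. Let $T$ be the variation of $|q|$. The linearized equations are
$$\beta'=-\alpha,\qquad T'=-m\alpha',\qquad m(\alpha''+\alpha)-T=m(m+1)\alpha,\qquad (\xi^\perp)''+\xi^\perp=0 .$$
So $\alpha''+(1-m)\alpha$ is constant and $\alpha$ has mean zero. Since $0<1-m<1$, we get $\alpha=0$. The remaining solutions are rotations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pnet} when $N=2$ and $b$ is not constant]
Here $G$ is trivial. We start from the maximal polygons of Birkhoff \cite{Bi}. Let $K$ be the closed convex hull of $\{U\ge1\}$. By assumption the origin is interior to $K$. The extreme points of $K$ lie on the smooth curve $\{U=1\}$, so $\partial K$ is $C^1$.

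Let $\mathcal Z$ be the compact set of the convex $J$-gons of maximal perimeter contained in $K$. They have $J$ true vertices, which are extreme points of $K$. As $J\to\infty$ they converge to $K$, and their exterior angles tend to $0$. We fix $J\ge5$ so large that they surround the origin and their sides are glancing at the vertices.

For $T_j,\mu_j$ close to $1$, consider $\mathcal P(z)=\sum T_j|z_{j+1}-z_j|$ on the set $\{U(z_j)=\mu_j\}$, with the angles $z_j/|z_j|$ as coordinates. Its maximum on a small neighbourhood of $\mathcal Z$ is attained only in the interior. At a critical point in this neighbourhood,
$$q_j-q_{j-1}=\lambda_jg(z_j),\qquad\lambda_j>0,\qquad q_j=T_j\frac{z_{j+1}-z_j}{|z_{j+1}-z_j|}.$$
In particular the $\mu_j$ and the ratios $T_j/T_1$ are analytic functions of the critical point.

Call $z$ \emph{exceptional} if $\nabla(YU-cU)(z_j)=0$ for all $j$, for some pair $(Y,c)\ne0$ with $Y$ a Killing field. By Lemma \ref{LU}, for each pair every $z_j$ is confined to an analytic set of dimension at most one. So the exceptional polygons form a set of dimension at most $J+3$. Since $J+4<2J$, we can fix $T_j,\mu_j$ so that no critical point is exceptional.

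For $\e\ge0$, take a cycle of $J$ edges with parameters $(\ell_j,0)$, separated by chains of ten edges with parameters alternately $(\e,\lambda_j/5)$ and $(\e,\e)$. Regard $\ell_j,\lambda_j$ as unknowns too. The critical points of $\cA+\sum(T_j\ell_j-\mu_j\lambda_j)$ are nets. For $\e=0$ this functional reduces to
$$\sum_j\big[q_j\cdot(z_{j+1}-z_j)-\ell_j(|q_j|-T_j)+\lambda_j(U(z_j)-\mu_j)\big].$$
In the variables $q_j,\ell_j,\lambda_j,|z_j|$ it has a nondegenerate critical point, with value $\mathcal P$. So for small $\e>0$ it reduces to a small perturbation of $\mathcal P$, whose maximum gives a net $\Gamma_\e$. Along a sequence $\e\to0$, these nets converge to a critical polygon $\Gamma_0$ with a cluster at each vertex.

We apply Lemma \ref{Lgen} to $\Gamma_0$, letting $\pi$ consist of the $\ell_j$ and all the parameters of the clusters. Let $v$ satisfy a) or b). By \eqref{conf}, the vectors $q_{j-1},q_j,g(z_j)$ dilate at a common rate $c$ and rotate at a common rate. Each $q_j$ belongs to two consecutive vertices, so these rates do not depend on $j$. The lengths being fixed, the vertices move along a Killing field $Y=Ax+v_0$. Moreover $D^2U\,Y=cg+Ag$ at each vertex, that is, $\nabla(YU-cU)(z_j)=0$. Hence $(Y,c)=0$ and $v=0$.

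So there is a nondegenerate net close to some $\Gamma_\e$ with $\e>0$. It is a convex curve, and its short edges are glancing and have positive length and mass. We now give the long edges the masses $\kappa\ell_j$, with $\kappa>0$ small, and then divide all masses and tensions by $\kappa$. The resulting net is admissible and nondegenerate.
\end{proof}

\section{Construction of the net for $N\ge3$}

In this section $N\ge3$, $b$ is not constant and $\max b>0$. We first build a rigid core, and then balance each of its edges by a return arc. After that we remove the crossings, apply Lemma \ref{Lgen}, and split the vertices.

In arclength, plain edges are pieces of orbits of
\begin{equation}\label{flow}
x'=q/|q|,\qquad q'=g(x).
\end{equation}
The \emph{level} $\mu=U(x)-|q|$ is constant on an orbit, and the orbits of level $\mu$ are the geodesics of the metric $(U-\mu)^2|dx|^2$. We call an arc \emph{stiff} if the linearization of \eqref{flow} has no nonzero solution $(\xi,\eta)$ with $\xi=0$ at both ends. A stiff arc depends analytically on its endpoints and its length.

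Short glancing arcs are stiff. Indeed, such a solution satisfies $\int|q||\xi'|^2+D^2U(\xi,\xi)=0$, so $\xi=0$ by the Poincar\'e inequality. Then $\eta$ is constant and parallel to $q$, and it vanishes because the arc is curved.

\subsection*{The core}

Fix $x_0$ with $U(x_0)>1$, and a small closed ball $B$ centred at $x_0$. For $x,y\in B$ and $\mu$ close to $1$, let $\mathcal J(x,y,\mu)$ be the geodesic distance. Then $L=-\partial_\mu\mathcal J$ is the Euclidean length of the short geodesic, and the forces at its ends are $-\partial_x\mathcal J$ and $-\partial_y\mathcal J$.

We call $x,y\in B$ \emph{partners} if $|(y-x)\cdot g(x_0)|<\frac\vartheta2|y-x||g(x_0)|$. If $B$ is small, the geodesics joining partners are glancing and stiff. The \emph{core} of a finite set $V\subset B$ consists of the geodesics of level $1$ joining partners in $V$. A \emph{flex} of $V$ is a pair $\xi:V\to\R^N$, $\nu\in\R$, such that, at $\mu=1$,
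\begin{equation}\label{flex}
\partial_xL\cdot\xi(x)+\partial_yL\cdot\xi(y)+\nu\,\partial_\mu L=0\qquad\text{for all partners }x,y\in V .
\end{equation}

\begin{lemma}\label{Lcore}
There is a finite set $V\subset B$, with connected core, whose only flexes are $(Ax,0)$ with $A\in\fk$. This remains true if $V$ is slightly moved, and also if any one of the equations \eqref{flex} is dropped.
\end{lemma}

\begin{proof}
Note that $\partial_xL+\frac{y-x}{|y-x|}\to0$ as $y\to x$. By compactness there is a finite set $V_0$ in which every $x\in B$ has $N$ partners with independent vectors $\partial_xL$. Any two points of $B$ are joined by a chain of partners. So we may assume that $V_0$ spans $\R^N$ and has connected core, and then so does every larger set.

A flex of $V\supset V_0$ is determined by its restriction to $V_0$. Choose $V\supset V_0$ so that the space of flexes has least dimension. Then every flex of $V$ extends uniquely to every larger finite set, hence to $B$. The extension is smooth, since locally $\xi(x)$ solves an invertible linear system with smooth coefficients.

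Put $H=\nabla\log(U-\mu)$. A geodesic with direction $e$ has curvature $|H-(H\cdot e)e|$, so
$$L(x,x+re,\mu)=r+\frac{r^3}{24}\big(|H|^2-(H\cdot e)^2\big)+r^4L_1(x,r,e,\mu),$$
with $L_1$ smooth. At order $r$, equation \eqref{flex} gives $e\cdot D\xi\,e=0$ for an open set of directions $e$. Hence $\xi$ is a Killing field $Y$, and it does not change $r$. At order $r^3$ we get
$$H\cdot\dot H=(H\cdot e)(\dot H\cdot e),\qquad \dot H=\nabla\frac{YU-\nu}{U-1},$$
for an open set of unit vectors $e$, and therefore for all of them. Taking $e\perp H$ shows that both sides vanish, so $\dot H=0$. Thus $YU-\nu=c(U-1)$ in $B$. By Lemma \ref{LU}, $Y=Ax$ with $A\in\fk$, and $c=\nu=0$.

The conclusion is stable under small motions of $V$, by semicontinuity of the rank. Finally, replace $V$ by the union of three disjoint, slightly moved copies of it. If one equation is dropped, one of the copies contains neither of the two points involved. A flex is trivial on that copy, and this determines it everywhere.
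\end{proof}

Moving $V$ slightly and using Lemma \ref{LU}, we may assume that:
\begin{itemize}
\item[(V1)] any three of the forces exerted by the core at a point of $V$ are independent;
\item[(V2)] $q$, $g$ and $D^2Uq$ are independent at the ends of each core edge;
\item[(V3)] no core edge passes through a third point of $V$.
\end{itemize}

For $A\in\fk$, the quantity $q\cdot Ax$ is constant on every edge. So the forces $(f_x)_{x\in V}$ exerted by any family of chains of edges with ends in $V$ belong to
$$\mathcal N=\Big\{f:\ \sum_{x\in V}f_x\cdot Ax=0\ \ \forall A\in\fk\Big\}.$$
Keep $V$ fixed and let the levels $\mu_e$ of the core edges vary independently. The derivative of the forces with respect to the $\mu_e$ is the transpose of the system \eqref{flex} with $\nu=0$. Lemma \ref{Lcore} therefore gives:
\begin{itemize}
\item[(S)] the map from the levels to the forces of the core is a submersion into $\mathcal N$ at $\mu_e=1$, even if any one level is kept fixed.
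\end{itemize}
By stiffness, the lengths may be used in place of the levels.

\subsection*{The return arcs}

Consider a core edge going from the state $(x,q_0)$ to the state $(y,q_1)$. An \emph{$\e$-return arc} for it is a stiff orbit segment of level $1$ from $y$ to $x$ which does not meet $V$ in between, and whose initial and final tensions are within $\e$ of $q_1$ and $q_0$. Its forces cancel those of the core edge up to $\e$.

\begin{lemma}\label{Lret}
For every $\e>0$, after an arbitrarily small motion of $V$, every core edge has an $\e$-return arc.
\end{lemma}

\begin{proof}
On the level $1$, the flow \eqref{flow} preserves the measure $(U-1)^{N-1}dx\,de$, where $e=q/|q|$. This measure is finite, because $\{U>1\}$ is bounded and $m<1$. Its flux through $\{|x|=r\}$ is $O(r^{(N-1)(1-m)})$. Its flux through $\{U=1+\delta,\ |x|\ge r\}$ tends to $0$ with $\delta$. Hence almost every orbit exists for all times. By Poincar\'e's theorem, almost every state is recurrent.

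Given partners $x,y$, take a recurrent state close to $(x,q_0)$. Its orbit passes close to $(y,q_1)$ and later comes back close to $(x,q_0)$. If it is periodic, we stop it after one period. The second part of this orbit has the required end states.

Its self-intersections are transversal, hence finite in number. Indeed, at a tangency the two tensions would be equal or opposite. The first case is excluded by construction. In the second, reversibility would give $q=0$ halfway between. So, after a small change of the initial and final times, the endpoints are visited only once.

The determinant that expresses stiffness is analytic in the final time and is nonzero for short arcs. Conjugate points of a geodesic are isolated. So we may also assume that the arc is stiff and that its endpoints are not conjugate. Then it persists, with level $1$, for all nearby endpoints.

We have shown that such arcs exist for an open dense set of pairs of partners. Hence they exist for all the pairs of a generic $V$. If an arc passes through a third point of $V$, we move that point, which does not affect the arc.
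\end{proof}

We fix $\e$ small; how small depends only on the core. By (S), a change of order $\e$ in the levels of the core edges balances all forces. We obtain a net with plain edges.

\subsection*{Removing the crossings}

Two distinct arcs of level $1$ which meet $V$ only at their ends cannot be tangent at an interior point, since they would coincide. So two return arcs can only cross transversally and, for $\e$ small, the same holds for two core edges.

Consider next a core edge and a return arc. By (S) we may vary the level $\mu$ of the core edge, keeping $V$ and the return arcs fixed. Since $B$ is small, the normal velocity of the edge at arclength $s$ is comparable to $s(L-s)$. So near an interior point these edges foliate a surface, and $\mu$ extends to a smooth function in a neighbourhood. A tangency makes $\mu$ a critical value of this function along the return arc. By Sard's theorem we can avoid it.

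At the points of $V$ all the arcs have different directions, by (V1). Thus we may assume that the net has finitely many crossings, all transversal.

A \emph{block} is a chain of five edges with small parameters. It is \emph{good} if its edges satisfy $\lambda>\ell>0$ and it is inserted at a glancing state of an arc. If we insert blocks, stiffness and (S) give a new net with the same $V$. It is unique, and analytic in the parameters and positions of the blocks, once we fix a subspace of the right dimension in which the lengths of the core edges are adjusted.

\begin{lemma}\label{Lcross}
All the crossings can be removed by inserting arbitrarily small good blocks.
\end{lemma}

\begin{proof}
Let two branches $\gamma_1,\gamma_2$ cross at $x$, and let $\Pi$ be the plane spanned by their tangents. Since $g(x)\ne0$, we may assume that the tension $q$ of $\gamma_1$ is not parallel to $g(x)$.

The arc containing $\gamma_1$ has a glancing state before the crossing and one after it, such that $\gamma_2$ is not between them. Indeed, both ends of every arc are glancing. If $\gamma_2$ belongs to the same arc, Rolle's theorem applied to $U$ on the loop gives a state with $q\cdot g=0$. We insert a block at each of these two states.

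The perturbed branches have one pair of points near $x$ with the same projection on $\Pi$. Let $\psi\in\Pi^\perp$ be their difference. It is analytic in the parameters and positions of the blocks. Suppose that $\psi=0$ for all good blocks. Then $\psi=0$ for all small real parameters, and also when both blocks are moved to $x$. In that case $\gamma_1$ stands for the orbit of \eqref{flow} through the state between the two blocks.

Take as first block
$$(0,\Lambda),\quad(s,0),\quad(0,t),\quad(-s,0),\quad(0,-\Lambda),$$
and as second block its inverse. The rest of the net, including $\gamma_2$, does not change. For $t=0$ the first block acts as the identity. The derivative in $t$ of its final position is
$$-\frac s{|q+\Lambda g(x)|}\,(\mathrm{Id}-e\otimes e)\,g(x+se),\qquad e=\frac{q+\Lambda g(x)}{|q+\Lambda g(x)|}.$$
Since $\psi=0$, this vector lies in $\Pi$. Taking $\Lambda=0$ and $s\to0$ we get $g(x)\in\Pi$. Hence $e\in\Pi$ and $g(x+se)\in\Pi$ for all small $\Lambda$ and $s$.

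The points $x+se$ cover an open subset of the plane $x+\Pi$. By analyticity $g$ is tangent to this plane everywhere. So the whole arc containing $\gamma_1$ lies in it, and $q,g,D^2Uq\in\Pi$ along the arc. For $\e$ small this contradicts (V2).

Thus, for suitable positions of the blocks, away from all crossings, $\psi$ is not identically zero. Insert the blocks for all the crossings at once. We have finitely many nonzero analytic functions of the parameters, and we choose small good parameters at which none of them vanishes.
\end{proof}

\subsection*{Nondegeneracy and splitting of the vertices}

\begin{proof}[Proof of Proposition \ref{Pnet} for $N\ge3$]
Up to errors of order $\e$, the forces at a point of $V$ are $\pm f_1,\dots,\pm f_n$. They have equal norms, any three of the $f_i$ are independent, and we choose the signs so that $f_i\cdot f_{i+1}\le0$. Replace the vertex by a path $P_1Q_1P_2Q_2\dots P_{n-1}Q_{n-1}$ whose edges have, for now, parameters $(0,0)$. Attach the arcs so that the forces are
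$$f_i,\ f_{i+1},\ -f_i-f_{i+1}\ \text{ at }P_i,\qquad -f_i,\ -f_{i+1},\ f_i+f_{i+1}\ \text{ at }Q_i .$$
Here $P_iQ_i$ has tension $-f_i-f_{i+1}$ and $Q_iP_{i+1}$ has tension $-f_{i+1}$. All angles are at least $\pi/2$, up to errors of order $\e$.

Draw this tree with straight segments, representing the arcs by rays. We claim that it is embedded for generic lengths of the segments. The five pieces incident to $P_i$ or $Q_i$ form a planar figure without crossings. Any other two pieces, together with the path between them, span at least three dimensions. So some segment of that path is independent of the two pieces, and a generic choice of its length keeps them disjoint. We fix such lengths, depending only on the core. The rays have distinct directions, so the tree stays embedded when the forces are slightly changed.

Next insert a cluster of very small mass at both ends of every core edge, and restore the balance by (S). Call the resulting net $\Gamma$. We apply Lemma \ref{Lgen}. We let $\pi$ consist of all the parameters of the clusters and, for each core edge, of the common value $\ell=\lambda$ of one of its plain parts.

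Let $v$ satisfy a) or b), and let $\xi(x)$ be the displacement of $x\in V$. By Lemma \ref{Lcl}, at the end $x$ of each core edge,
\begin{equation}\label{end}
(U-|q|)\dot{\ }=g(x)\cdot\xi(x)-|q|\,\frac{D^2U(x)(g(x),\xi(x))}{|g(x)|^2}.
\end{equation}
Consider the finite dimensional linear system formed by the linearized equations on the core edges, continuity at $V$, and \eqref{end}. For the unperturbed core we have $|q|=U(x)-1$, so the right hand side of \eqref{end} is the same for all the edges at $x$. The left hand side is constant along each edge. As the core is connected, it has a single value $\nu$, and $(\xi,\nu)$ is a flex. By Lemma \ref{Lcore} and stiffness, the system has only trivial solutions.

By semicontinuity of the rank, the same is true for the core of $\Gamma$, if $\e$, the blocks and the clusters are small. This smallness does not depend on the return arcs. After subtracting a trivial field, $v$ vanishes on the core. It then vanishes on the return arcs, which are stiff, and on the trees, by the balance of forces. So Lemma \ref{Lgen} applies.

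By (S), there are nets arbitrarily close to $\Gamma$ in which all the edges of the clusters satisfy $\lambda>\ell>0$. By Lemma \ref{Lgen} one of them is nondegenerate. These edges are glancing, because the core is. Finally, make the edges of the trees plain, with lengths equal to a small multiple of those fixed above. The net persists and stays nondegenerate. It is embedded near $V$ by the choice of the lengths, and elsewhere by Lemma \ref{Lcross}. Hence it is admissible.
\end{proof}

\section{Asymptotic estimates}

Let $\Gamma=(\bar x,\bar q)$ be an admissible nondegenerate net. For $R$ large put
$$d=m\log R,\qquad d_*=(m+1)\log R,\qquad h=d/R .$$
Divide each edge $e$ into $n_e=\lfloor\ell_e/h\rfloor$ equal parts. The division points $s_i$ are the \emph{main sites}, and consecutive ones are joined by \emph{main bonds}.

The excess mass of the edges which are not plain is supplied by \emph{hairs}. A hair is a chain of $K_i$ further sites and bonds attached to the main site $s_i$, its \emph{root}. We choose bounded integers $K_i\ge0$ such that:
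\begin{itemize}
\item $K_i=0$ on plain edges and within $d$ steps of the vertices;
\item the roots are at least $4d_*/d$ steps apart;
\item the partial sums of $1+K_i-\lambda_e/\ell_e$ along each edge are $O(d)$.
\end{itemize}
In the reference configuration the main sites are at $R\bar x(s_i)$, and the bonds of the hair at $s_i$ are equal to $-d_*g/|g|$, evaluated at $\bar x(s_i)$. Let $\mathcal O$ be the set of configurations $X=(X_i)$ whose points are within $\delta R$, and whose bonds are within $\delta d$, of those of the reference configuration rotated by some $O\in G$.

Put $r_{ij}=|X_i-X_j|$. There is $c_1>0$ such that, for $\delta$ small, $R$ large and $X\in\mathcal O$:
\begin{itemize}
\item[(G1)] $c_1R\le|X_i|\le R/c_1$, and any two sites $i,j$ are joined by at most $r_{ij}/(c_1d)$ bonds;
\item[(G2)] if $ij$ is not a bond, then $r_{ij}\ge(1+c_1)d$, and $r_{ij}\ge(1+c_1)d_*$ unless both sites are main;
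\item[(G3)] if $ij$ is a bond, all other sites are at distance at least $(1+c_1)r_{ij}/2$ from its midpoint.
\end{itemize}
For the main sites this follows from the embeddedness and the angle condition. For the hairs it follows from the glancing condition. Indeed, the squared distance between the point of a hair at height $t$ and the main site $n$ steps away from its root is, to leading order, at least $t^2+n^2d^2-2\vartheta ndt$, and $2\vartheta d_*=d/2$.

We measure a displacement $\Xi=(\Xi_i)$ by the norm
$$|\Xi|_R=\max_i\frac{|\Xi_i|}R+\max_{\text{bonds}}\frac{|\Xi_i-\Xi_j|}d .$$
We write $f=O_1(t)$ if $|f(X)|\le Ct$ and $|f'(X)\Xi|\le Ct|\Xi|_R$ in $\mathcal O$. The symbol $o_1(1)$ has the corresponding meaning as $R\to\infty$, uniformly in the indices. Finally, put $\beta=\frac12\int w^2$ and $\Phi(r)=-\gamma^2\mathcal B'(r)$. Then $\Phi(r)\sim c\,r^{(1-N)/2}e^{-r}$ and $\Phi'/\Phi\to-1$.

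\begin{prop}\label{Pred}
For $\delta$ small and $R$ large there is a $C^1$ map $X\mapsto u_X$ on $\mathcal O$, with $|u_X-\sum w_{X_i}|_\infty\le R^{-c}$, such that $u_X$ solves \eqref{P} whenever $X$ is a critical point of $F(X)=E(u_X)$. Moreover
\begin{equation}\label{force}
\partial_{X_i}F=\beta R^{-m-1}\big[g(X_i/R)+o_1(1)\big]-\sum_{j:\ ij\ \mathrm{bond}}\Big[\Phi(r_{ij})\frac{X_j-X_i}{r_{ij}}+\mathcal R_{ij}\Big],
\end{equation}
where $\mathcal R_{ij}=-\mathcal R_{ji}=O_1(R^{-m-c})$ on main bonds, and $\mathcal R_{ij}=0$ on the others.
\end{prop}

The antisymmetry of $\mathcal R_{ij}$ is essential, because these errors may be much larger than the first term of \eqref{force}.

\begin{proof}
\emph{Step 1: the reduction.} Write $w_i=w_{X_i}$, $\bar w=\sum w_i$ and $Z_i=(\chi\nabla w)(\cdot-X_i)$, where $\chi\ge0$ is a radial cut-off supported in the unit ball. We look for $u=\bar w+\phi$ and $\alpha_i\in\R^N$ with
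\begin{equation}\label{proj}
-\Delta u+au-u_+^p=\sum_i\alpha_i\cdot Z_i,\qquad\int uZ_i=0 .
\end{equation}
Fix $s>N$ and $0<\sigma_0<\sigma<1$ with $\sigma_0^2<\inf a$, and put
$$\omega(x)=\sum_i\big(e^{-\sigma|x-X_i|}+R^{-10}e^{-\sigma_0|x-X_i|}\big),\qquad\|\phi\|_*=\sup_x\frac{\|\phi\|_{W^{2,s}(B(x,1))}}{\omega(x)} .$$
Right hand sides are measured in the same way, with $L^s$ in place of $W^{2,s}$. The constants $c$ in the exponents below do not depend on $\sigma$ and $\delta$, which are taken close to $1$ and $0$ at the end.

The linearization of \eqref{proj} at $\bar w$ has a uniformly bounded inverse. To see this, note that $(-\Delta+a)\omega\ge c\,\omega$ away from the sites: the second term of $\omega$ dominates for $|x|\le c_1R/2$, and $a=1+o(1)$ elsewhere. Testing with $\nabla w_i$ bounds the multipliers. By the maximum principle and local estimates, a sequence violating the bound would concentrate near some site. Its limit would be a nonzero element of $\ker E_\infty''(w)$ orthogonal to $\chi\nabla w$, contrary to (F1). Surjectivity follows from the Fredholm alternative.

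Both $(a-1)\bar w$ and $\bar w^p-\sum w_i^p$ are $O(R^{-c}\omega)$, and $\int\bar wZ_i=O(R^{-c})$. So the contraction principle gives a solution of \eqref{proj}, of class $C^1$ in $X$, with $\|\phi\|_*+\max|\alpha_i|\le CR^{-c}$. Differentiating the constraints we find
\begin{equation}\label{dF}
\partial_{X_i}F=-\int(\alpha_i\cdot Z_i)\nabla u .
\end{equation}
This vanishes only if $\alpha_i=0$. So at a critical point $u$ solves the equation, and it is positive by the maximum principle.

\emph{Step 2: derivatives.} Let $|\Xi|_R\le1$. By (G1), $|\Xi_i-\Xi_j|\le Cr_{ij}$. So $\Xi$ extends to a smooth compactly supported vector field, equal to $\Xi_i$ on $B(X_i,1)$ and to $0$ on $B(0,c_1R/2)$, with $|\Xi|\le CR$ and $|D\Xi|+|D^2\Xi|\le C$. Let $\cD$ be the derivative obtained by moving both $X$ and $x$ along $\Xi$. Then
$$\cD Z_i=0,\qquad|\cD w_i|\le C|x-X_i|w_i,\qquad|\cD a|\le CR^{-m}.$$
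Apply $\cD$ to the equation for $\phi$. The function $\cD\phi$ solves the linearization of \eqref{proj} at $u$. Its source consists of the commutator $[\Delta,\Xi\cdot\nabla]\phi$ and of the terms $u\,\cD a$, $(a-1)\cD\bar w$ and $p\sum(u_+^{p-1}-w_i^{p-1})\cD w_i$. All of them have norm $O(R^{-c})$, and so do the data in the constraints. Hence
$$\|\cD\phi\|_*\le CR^{-c},\qquad\alpha_i=O_1(R^{-c}).$$
The derivative of an integral $\int f$ along $\Xi$ is $\int(\cD f+f\operatorname{div}\Xi)$. In the pointwise bounds below, applying $\cD$ costs only powers of the distances to the sites involved. So these bounds give estimates in the sense of $O_1$.

\emph{Step 3: balance of momentum.} Let $\tilde a\in C^2(\R^N)$ coincide with $a$ outside a ball, and put
$$S=\Big(\frac{|\nabla u|^2+\tilde au^2}2-\frac{u_+^{p+1}}{p+1}\Big)\mathrm{Id}-\nabla u\otimes\nabla u,\qquad\chi_i=\frac{e^{-|x-X_i|^2}}{\sum_je^{-|x-X_j|^2}} .$$
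We have
$$\operatorname{div}S=(-\Delta u+\tilde au-u_+^p)\nabla u+\tfrac12u^2\nabla\tilde a,\qquad\nabla\chi_i=2\sum_j\chi_i\chi_j(X_i-X_j).$$
On $B(X_j,1)$ we have $\chi_i=\delta_{ij}+O(e^{-cd^2})$, and $u$ is exponentially small in $R$ where $a\ne\tilde a$. So \eqref{dF} gives
\begin{gather*}
\partial_{X_i}F=\frac12\int\chi_iu^2\nabla\tilde a+\sum_jP_{ij}+O_1(R^{-5}),\\
P_{ij}=2\int\chi_i\chi_j\,S\,(X_i-X_j)=-P_{ji}.
\end{gather*}
In the first integral we may replace $\chi_iu^2$ by $w_i^2$, with an error $O_1(R^{-m-1-c})$. By \eqref{H2} we obtain the first term of \eqref{force}.

\emph{Step 4: the fluxes.} Let $\varrho(x)$ be the distance from $x$ to the nearest site. Since $\chi_i\le e^{-(|x-X_i|-\varrho)^2}$, we have
$$\chi_i\omega\le C(1+|x-X_i|)^N\big(e^{-\sigma|x-X_i|}+R^{-10}e^{-\sigma_0|x-X_i|}\big).$$
As $|S|\le C\omega^2$, for every pair we get
\begin{equation}\label{far}
P_{ij}=O_1\big(e^{-\sigma^2r_{ij}}+R^{-10}\big).
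\end{equation}

Let $ij$ be a bond, and consider the ball about its midpoint whose radius is a small fixed multiple of $r_{ij}$. Outside this ball, either $|x-X_i|+|x-X_j|\ge(1+c)r_{ij}$ or $\chi_i\chi_j\le e^{-cd^2}$. So the exterior contributes $O_1(R^{-c}e^{-r_{ij}})$.

Inside the ball we use (G3), (F1) and Steps 1 and 2. With an error of the same size we may replace $u$ by $\gamma\mathcal B(\cdot-X_i)+\gamma\mathcal B(\cdot-X_j)$ and $\tilde a$ by $1$, drop the term $u_+^{p+1}$, and drop all other sites from $\chi_i,\chi_j$. The new tensor is divergence free away from $X_i$ and $X_j$, and the new $\chi_i$ depends only on the coordinate along the bond. So we are left with the flux through a hyperplane separating the two sites.

The terms that involve only one site have zero flux. The mixed terms have divergence $\gamma^2\nabla\mathcal B(X_i-X_j)(\delta_{X_i}-\delta_{X_j})$. Therefore
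\begin{equation}\label{near}
P_{ij}=-\Phi(r_{ij})\frac{X_j-X_i}{r_{ij}}+O_1(R^{-c}e^{-r_{ij}}).
\end{equation}

Now take $\sigma$ close to $1$ and $\delta$ small. Consider the error terms \eqref{far} of the pairs which are not bonds, and the error terms in \eqref{near}. By (G2), those that involve a site on a hair, or have $r_{ij}\ge5d_*$, contribute $O_1(R^{-m-1-c})$ to $\partial_{X_i}F$. We include them in the first term of \eqref{force}. The remaining ones are $O_1(R^{-m-c})$ and concern two main sites, which by (G1) are joined by a bounded number of main bonds. We add each such term to all the bonds of this path. The sum telescopes, and \eqref{force} follows.
\end{proof}

\section{Proof of the main results and final remarks}

\begin{proof}[Proof of Proposition \ref{P1}]
We take $\Gamma$ from Proposition \ref{Pnet} and look for a critical point of $F$.

We first solve the equations on the hairs. Sum \eqref{force} from the tip of a hair. The $n$-th bond from the tip, oriented away from the root $X_i$, must carry the force
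$$-\beta R^{-m-1}[n\,g(X_i/R)+o_1(1)].$$
Inverting $\Phi$, we see that this bond must be equal to $d_*[-(g/|g|)(X_i/R)+o_1(1)]$. By the contraction principle these equations determine the hairs as $C^1$ functions of the main sites, with derivatives bounded in the norm $|\cdot|_R$.

Put $\tau=\beta R^{-m}/d$ and $x_O=O\bar x$. For $(x,q)\in W^{1,\infty}\times L^\infty$ near the orbit $G\Gamma$, place the main sites at $X_i=Rx(s_i)$ and consider the system
\begin{gather}
x'=\frac{n_e}R\,\Phi^{-1}(\tau|q|)\,\frac q{|q|},\label{S1}\\
\sum_e\int_0^1\Big(q+\frac{\mathcal R}\tau\Big)\cdot\xi'+h\sum_i\big[(1+K_i)g(x(s_i))+o_1(1)\big]\cdot\xi(s_i)=0\qquad\forall\xi\in W^{1,1}.\label{S2}
\end{gather}
Here $\mathcal R$ equals $\mathcal R_{ij}$ on the bond $ij$, and $o_1(1)$ is the sum of the error terms of \eqref{force} over the site $i$ and its hair. Equation \eqref{S2} forces $q$ to be constant on each bond. Then \eqref{S1} says that $\tau q=\Phi(r_{ij})(X_j-X_i)/r_{ij}$, and the left hand side of \eqref{S2} is $\tau^{-1}\sum_i\partial_{X_i}F\cdot\xi(s_i)$.

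As $R\to\infty$ we have $n_eR^{-1}\Phi^{-1}(\tau|q|)\to\ell_e$ in $C^1_{\rm loc}$, and $\mathcal R/\tau=o_1(1)$. By the choice of the $K_i$, the measures $h\sum(1+K_i)\delta_{s_i}$ converge to $\lambda_e\,ds$ in the norm of $(W^{1,1})^*$. So \eqref{S1}--\eqref{S2} converges to the equation $\cA'=0$, in $C^1$ on a neighbourhood of $G\Gamma$. If $G$ is trivial, the inverse function theorem gives a solution.

In general, put $\langle\xi,\zeta\rangle=h\sum_i\xi(s_i)\cdot\zeta(s_i)$. For $O\in G$, replace the right hand side of \eqref{S2} by $\langle\zeta,\xi\rangle$, with a new unknown $\zeta\in\fk x_O$, and require that $x-x_O$ be orthogonal to $\fk x_O$. By nondegeneracy this problem has a locally unique solution. It is of class $C^1$ in $O$, and $x-x_O\to0$ uniformly as $R\to\infty$.

Choose $O$ so that the corresponding value of $F$ is maximal. Write $\zeta=Ax_O$ with $A\in\fk$ and $|A|\le C|\zeta|_\infty$. Differentiating $F$ along $e^{tA}O$ we get $\langle\zeta,\dot x\rangle=0$. Differentiating $\langle x-x_O,Ax_O\rangle=0$ we get
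$$\langle\zeta,\dot x\rangle=\langle\zeta,\zeta\rangle-\langle x-x_O,A\zeta\rangle=(1+o(1))\langle\zeta,\zeta\rangle .$$
Hence $\zeta=0$, and we have a critical point of $F$.

The corresponding solution $u_R$ has $k_R\sim h^{-1}\sum_e\lambda_e$ bumps. Its energy is $(\frac12-\frac1{p+1})\int u_R^{p+1}=k_R(E_0+o(1))$.
\end{proof}

Theorem \ref{T1} follows from Proposition \ref{P1} when $m<1$. When $m\ge1$, Proposition \ref{Pfast} gives solutions whose energies have infinitely many residues modulo $E_0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume \eqref{H2} with $b\not\equiv0$. If $b\ge0$, Theorem \ref{T1} applies. If $b(\theta)<0$ for some $\theta$, then $\int(a-1)w_{L\theta}^2<0$ for $L$ large. So the mountain pass level of $E$ lies in $(0,E_0)$, and (F2) gives a solution.

Let $a$ be analytic at infinity. Expand $a-a_\infty$ in powers of $|x|$ and collect the terms with equal exponent. If some coefficient is not identically zero, the first such coefficient gives \eqref{H2} with $b\not\equiv0$. Otherwise $a=a_\infty$ outside a ball, and in this case the existence of a solution is due to Bahri and Lions \cite{BL}.
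\end{proof}

\begin{rem}
For $m\ge1$ the proof uses only the continuity of $b$ and \eqref{H2} with $j=0$. For $m<1$, analyticity is used only to construct the net. If $G$ is trivial, an admissible nondegenerate net persists under $C^2$-small changes of $b$. So, for $N\ge3$, Theorem \ref{T1} also holds for every $b$ in an open dense subset of $\{b\in C^2(S^{N-1}):\max b>0\}$.
\end{rem}

\begin{rem}
The two questions of Section 1 remain open for potentials with no prescribed asymptotic form. For $m<1$ our theorem does not cover the merely bounded remainders allowed in \cite{Z}, nor the general radial tails considered in \cite{MP2}. We also do not know whether the additional assumption in the plane is needed; the construction of Section 5 fails there because crossings cannot be removed.
\end{rem}

\section*{Appendix}

The table lists the main symbols and the places where they are defined.

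\begin{center}
\begin{tabular}{c|c||c|c}
$U,\ b,\ m$ & \eqref{H2} & $\Theta,\ \pi$ & Lemma \ref{Lgen}\\ \hline
$w,\ E,\ E_0$ & Section 1 & $\mu,\ V,\ L$ & Section 5\\ \hline
$g,\ G,\ \fk,\ \mathcal B$ & Section 2 & $d,\ d_*,\ h,\ K_i$ & Section 6\\ \hline
$\ell,\ \lambda,\ q,\ \vartheta,\ \cA$ & Section 4 & $\mathcal O,\ O_1,\ \Phi,\ F$ & Section 6
\end{tabular}
\end{center}

\end{document}
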